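# Universality of the closure order on $B$-orbits associated with rook placements

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and main results

**1.1.** Let $K$ be an algebraically closed field and $B$ the group of invertible upper-triangular $n\times n$ matrices over $K$. Many families of $B$-orbits are labelled by placements of non-attacking rooks, and their closures are compared by counting rooks in the corners of the board. For double cosets in $\mathrm{GL}_n$ this rule is the Bruhat–Chevalley order. Rules of the same kind were found by A. Melnikov [11] for upper-triangular matrices of square zero, by M. Boos and M. Reineke [3] for all matrices of square zero, and by E. Bagno and Y. Cherniavsky [1] for symmetric matrices.

M. Ignatyev [7] obtained such a rule for coadjoint orbits. A rook placement $D$ below the diagonal defines a matrix $f_D$ and a coadjoint $B$-orbit $\Omega_D$ (see Subsection 1.2). If $f_D^2=0$, then $D$ corresponds to an involution, and on these orbits the closure order is the Bruhat–Chevalley order.

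Most of the orbits studied in the orbit method for the unitriangular group come from rook placements. Ignatyev and A. Vasyukhin [8] therefore took up the closure problem for arbitrary $D$. They proved that the rook-counting inequalities remain necessary, and observed that they are no longer sufficient. To our knowledge, no criterion has been found since. We show that the problem contains the solvability problem for arbitrary polynomial systems, even when the order of nilpotency of $f_D$ is bounded.

**Theorem 1.1.** *There is a polynomial-time algorithm which, given a finite system $\Sigma$ of polynomial equations with integer coefficients, returns a number $n$ and rook placements $D$, $D'$ with $f_D^{260}=f_{D'}^{260}=0$ and the following property. For every algebraically closed field $K$,*
$$\Omega_{D'}\subseteq\overline{\Omega}_D\ \text{ over }K\quad\Longleftrightarrow\quad\Sigma\text{ has a solution in }K.$$
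*The same holds, with another pair of rook placements, for the adjoint orbits $\mathcal O_D$.*

The polynomials may be given by lists of monomials or by straight-line programs. Apply the theorem to Boolean equations, and to the equations $m=0$ and $mz=1$, where $m$ is a product of primes. This gives the following.

**Corollary 1.2.** i) *Over any fixed $K$, deciding whether $\Omega_{D'}\subseteq\overline\Omega_D$ is NP-hard.*

ii) *Let $\Pi$ be a finite set of primes. For some $D$, $D'$ the inclusion holds exactly when $\operatorname{char}K\in\Pi$. For some other $D$, $D'$ it holds exactly when $\operatorname{char}K\notin\Pi$.*

*Both statements are also true for adjoint orbits.*

So no description of the closure order can be independent of the field. Over $\mathbb C$, no description can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$.

Our second result shows that the rule of [7] survives as long as the *smaller* orbit comes from an involution. The larger orbit may be arbitrary. Below, $R(\lambda)$ is the matrix of ranks of the South-West corners of $\lambda$.

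**Theorem 1.3.** *Let $\tau\in S_n$ be an involution and $\lambda$ any element of $\mathfrak n^*$. Then $\Omega_\tau\subseteq\overline\Omega_\lambda$ if and only if $R(f_\tau)\le R(\lambda)$.*

When $K=\mathbb C$ and $\lambda$ also comes from an involution, this is [7, Theorem 1.7]. The proof there goes through a description of covering relations, while ours is a direct induction.

The rest of this section contains the definitions and a comparison with earlier work. Theorems 1.1 and 1.3 are proved in Section 2, apart from two technical lemmas, which occupy Section 3. In Section 4 we lower the exponent for NP-hardness and give counterexamples to two related conjectures.

**1.2.** Let $\mathfrak n$ be the space of strictly upper-triangular matrices. The trace form identifies $\mathfrak n^*$ with the space of strictly lower-triangular matrices. The coadjoint action becomes $b.\lambda=(b\lambda b^{-1})_{\mathrm{low}}$, where the subscript denotes the strictly lower-triangular part. We write $\Omega_\lambda$ for the orbit of $\lambda$. A bar denotes Zariski closure.

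A *rook placement* is a subset $D\subseteq\{(i,j)\mid 1\le j<i\le n\}$ with at most one box in each row and in each column. Put
$$f_D=\sum_{(i,j)\in D}e_{i,j},\qquad \Omega_D=\Omega_{f_D},\qquad \mathcal O_D=\{bf_D^tb^{-1}\mid b\in B\}\subseteq\mathfrak n .$$
Joining $j$ to $i$ for every rook $(i,j)$ splits $\{1,\dots,n\}$ into chains. One has $f_D^k=0$ exactly when every chain has at most $k$ elements. For $k=2$ the chains are the cycles of an involution $\tau$, and we write $f_\tau$, $\Omega_\tau$.

For $r>c$, let $R(\lambda)_{r,c}$ be the rank of the submatrix of $\lambda$ with rows $r,\dots,n$ and columns $1,\dots,c$. We put $R(\lambda)_{r,0}=0$ and compare these matrices entrywise. The group $B$ acts on this submatrix by arbitrary, independent upper-triangular row and column operations. Hence $R$ is constant on orbits and can only decrease on their closures.

**Example 1.4** (cf. [8, Remark 1.6]). Let $D=\{(3,1),(4,2)\}$ and $D'=\{(2,1),(4,2)\}$. Then $R(f_{D'})\le R(f_D)$. But $\lambda_{4,2}\lambda_{2,1}+\lambda_{4,3}\lambda_{3,1}$ vanishes on $\Omega_D$ and equals $1$ at $f_{D'}$. So $\Omega_{D'}\not\subseteq\overline\Omega_D$.

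**1.3.** Containment of orbit closures is decidable in general (V. Popov [15]), and for tori it is decidable in polynomial time [4]. M. Bläser, C. Ikenmeyer, V. Lysikov, A. Pandey and F.-O. Schreyer [2] proved that it is NP-hard for $3$-tensors. There an instance is stored in the entries of a tensor. In Theorem 1.1 both points are partial permutation matrices, so the input is just a pair of set partitions.

Several ingredients of our proof are known.

- Pattern groups are intersections of Borel subgroups, because partial orders are intersections of linear orders [5]. Problems about pattern groups were embedded into the unitriangular group, for another purpose, by I. Pak and A. Soffer [13].
- Exact factorization of matrices under sparsity constraints is NP-hard; see R. Peeters [14] and Q.-T. Le, E. Riccietti, R. Gribonval [10].
- Encoding arithmetic by incidences goes back to von Staudt and underlies N. Mnëv's universality theorem [12].

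The main difficulty here is that a closure relation produces only an approximate and possibly unbounded solution. We overcome it in Subsection 2.2 by forcing the errors to be smaller than a high negative power of the size of the solution.

## 2. Proof of the main theorems

**2.1.** Put $\mathbb K=K((t))$ and let $|\cdot|$ be the $t$-adic absolute value. It is ultrametric and equals $1$ on $K^\times$. We use the standard curve criterion. If $F\colon K^r\to K^s$ is a polynomial map, then $y\in\overline{F(K^r)}$ if and only if there is $x\in\mathbb K^r$ such that all coordinates of $F(x)-y$ have absolute value less than $1$.

**Definition 2.1.** A *diagram* consists of a finite set $I$ of *vertices*, a finite set $C$ of *colours*, two *lists* $S_i,T_i\subseteq C$ for each vertex $i$, and a set of *arrows* $i\to j$ between distinct vertices.

An $I\times C$ matrix $w$ is *admissible* if its $i$th row is supported on $S_i$ for every $i$. A $C\times I$ matrix $v$ is *admissible* if its $i$th column is supported on $T_i$ for every $i$. The diagram is *feasible over $K$* if there are admissible $w,v$ with entries in $\mathbb K$ such that
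$$|(wv)_{i,i}-1|<1\ \text{ for all }i\in I,\qquad |(wv)_{i,j}|<1\ \text{ for all arrows }i\to j .$$

A set $J\subseteq I$ is a *sunflower* for the lists $T$ if there is a set $Z$, contained in all $T_j$ with $j\in J$, such that the sets $T_j\setminus Z$ are pairwise disjoint. A diagram *of width $\chi$* is a diagram together with two partitions of $I$ into at most $\chi$ sunflowers, one for the lists $S$ and one for the lists $T$.

**Proposition 2.2.** *From a diagram of width $\chi$ one can construct in polynomial time rook placements $D,D'$ with $f_D^{4\chi+4}=f_{D'}^{4\chi+4}=0$ and the following property. For every $K$, one has $\Omega_{D'}\subseteq\overline\Omega_D$ if and only if the diagram is feasible over $K$. The same holds for adjoint orbits.*

*Proof.* i) For each ordered pair $i\ne j$ which is not an arrow, add a new colour to $S_i$ and to $T_j$, and to no other list. This adds an independent summand to $(wv)_{i,j}$ and changes no other entry. So we may now declare all ordered pairs of distinct vertices to be arrows without affecting feasibility. Sunflowers remain sunflowers. By the curve criterion, feasibility now means that
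$$1_I\in\overline{\mathcal P},\qquad\text{where }\mathcal P=\{wv\mid w,v\text{ admissible, with entries in }K\}.$$

ii) Let $V=K^I\oplus K^C$. Consider the subgroups of $\mathrm{GL}(V)$
$$H=\left\{\begin{pmatrix}s_1&0\\ v&s_2\end{pmatrix}\right\},\qquad H'=\left\{\begin{pmatrix}s_3&w\\0&s_4\end{pmatrix}\right\},$$
where the $s_k$ are invertible diagonal matrices and $v,w$ are admissible. Put
$$\xi=\begin{pmatrix}0&0\\0&1_C\end{pmatrix},\qquad \xi'=\begin{pmatrix}1_I&0\\0&0\end{pmatrix}.$$
The set $H'\xi H$ consists of the matrices
$$\begin{pmatrix}wv&ws_2\\ s_4v&s_4s_2\end{pmatrix}.$$
If $\xi'$ lies in its closure, then projection to the upper-left block gives $1_I\in\overline{\mathcal P}$. The converse follows by letting $s_2,s_4\to0$. Thus the diagram is feasible if and only if $\xi'\in\overline{H'\xi H}$.

iii) A linear order $<$ on $I\sqcup C$ defines a Borel subgroup of $\mathrm{GL}(V)$, consisting of the matrices whose $(a,b)$ entry vanishes for $a>b$. Put $m=2\chi+2$. By Lemma 3.1 there are linear orders $<_1,\dots,<_{2m}$ whose Borel subgroups satisfy
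$$B_1\cap\dots\cap B_m=H,\qquad B_{m+1}\cap\dots\cap B_{2m}=H'.$$
For $H'$, apply the lemma to the lists $S$ and reverse the resulting orders.

Write $K^n=V_1\oplus\dots\oplus V_{2m}$, where each $V_k$ is a copy of $V$. Order the basis first by $k$, and inside $V_k$ by $<_k$. The block-diagonal subgroup of $B$ is then $L=B_1\times\dots\times B_{2m}$.

Let $f_D$ be the operator which sends $V_k$ to $V_{k+1}$ by the identity for $k\ne m$, sends $V_m$ to $V_{m+1}$ by $\xi$, and kills $V_{2m}$. Define $f_{D'}$ in the same way with $\xi'$ in place of $\xi$. These are matrices of rook placements, and their $2m$th powers vanish.

Let $\mathfrak h\subseteq\mathfrak n^*$ consist of the matrices whose blocks $V_l\to V_k$ vanish for $k\ge l+2$. This subspace is $B$-stable. For $x\in\mathfrak h$, put $\pi(x)=(x_1,\dots,x_{2m-1})$, where $x_k$ is the block $V_k\to V_{k+1}$. If $b\in B$ has diagonal blocks $b_k$, then
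$$\pi(b.x)=(b_{k+1}x_kb_k^{-1})_k .$$
Hence $f_{D'}\in\overline\Omega_D$ implies $\pi(f_{D'})\in\overline{L.\pi(f_D)}$. The converse is also true, since $L$ preserves the space of matrices having only the blocks $x_k$, and $\pi$ is an $L$-equivariant isomorphism on that space.

It remains to apply the usual fibre bundle argument (cf. [3, Theorem 3.1]). Write $\pi(f_D)=(e,\xi)$ and $\pi(f_{D'})=(e,\xi')$, where $e$ is the tuple of identity blocks. The stabilizer of $e$ in $L$ is given by $b_1=\dots=b_m$ and $b_{m+1}=\dots=b_{2m}$, so it is $H\times H'$. Consider the map
$$L\times\operatorname{End}V\to L.e\times\operatorname{End}V,\qquad (l,\eta)\mapsto l.(e,\eta).$$
It is open, because it is an automorphism followed by a base change of the flat orbit map $L\to L.e$. The preimage of $L.(e,\xi)$ is $L\times H'\xi H$. Preimages under open maps commute with closures. Therefore $(e,\xi')\in\overline{L.(e,\xi)}$ if and only if $\xi'\in\overline{H'\xi H}$. Together with step ii), this proves the coadjoint case.

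iv) For the adjoint case, list the blocks in the order $V_{2m},\dots,V_1$, keeping the order inside each block. The same two operators are now transposes of matrices of rook placements. Replace $\mathfrak h$ by the $B$-stable space of block strictly upper-triangular matrices. The displayed formula for $\pi$ holds for conjugation by $B$, and the argument is unchanged. $\square$

**2.2.** Since $4\cdot64+4=260$, Theorem 1.1 follows from Proposition 2.2 and the next statement.

**Proposition 2.3.** *From a system $\Sigma$ one can construct in polynomial time a diagram of width $64$ which, for every $K$, is feasible over $K$ if and only if $\Sigma$ has a solution in $K$.*

*Proof.* i) *Normal form.* Introduce a variable for each step in the computation of the polynomials. This reduces $\Sigma$ to equations of three types:
$$\text{(a) }x=1,\qquad\text{(b) }x_1+\dots+x_p=0\ \ (1\le p\le3),\qquad\text{(c) }z=xy .$$
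Next, replace each occurrence of a variable by a separate copy. Link consecutive copies $x,x'$ by equations $x+y=0$ and $y+x'=0$, with a new variable $y$. Now the variables within each equation are distinct, and each variable occurs in at most three equations. These changes preserve solvability over every field. Call the variables $z_1,\dots,z_N$. We may assume $N\ge2$.

For each $k\le N$ put $z_{k,0}=z_k$, and add new variables and equations
$$z_{k,r}+z'_{k,r}=0,\qquad z_{k,r+1}=z_{k,r}z'_{k,r}\qquad(0\le r<2N).\tag{1}$$
Write $\hat z_k=z_{k,2N}$. Every solution extends uniquely to this *extended system*. Each of its variables occurs in at most five equations, and $\hat z_k$ occurs in only one.

ii) *Points and planes.* The colours are the variables of the extended system and three further symbols $0,\alpha,\beta$. We introduce formal vectors, called *points* and *planes*, in the basis $e_c$, $c\ne0$. Each coordinate in the support of such a vector is either *constant*, written with coefficient $1$, or *free*, written with a letter. Letters belonging to different equations are independent. The vectors are the following.

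- For each colour $c\ne0$, a point $A_c=e_c$ and a plane $A^c=e_c$.
- The point $P=e_\alpha+\sum_x x\,e_x$, where $x$ runs over all variables.
- For each equation (a), a plane $e_x$.
- For each equation (b), a plane $e_\alpha+e_{x_1}+\dots+e_{x_p}$.
- For each equation (c), a point $P'$ and two planes $Q,Q'$:
$$P'=e_x+e_\alpha+p\,e_\beta,\qquad Q=q\,e_x+e_z+e_\alpha+e_\beta,\qquad Q'=e_y+q'e_\alpha+e_\beta .$$
- A point $\hat P=e_\alpha$ and, for each $k\le N$, a plane $\hat Q_k=e_{\hat z_k}+q_ke_\alpha$.

The following pairs $(X,Y)$ of a point and a plane are called *incidences*:

- $(X,A^c)$ if $X$ has a constant coordinate at $c$, and $(A_c,Y)$ if $Y$ has a constant coordinate at $c$;
- $(P,Y)$ if $Y$ is attached to an equation or is one of the $\hat Q_k$;
- $(P',Q)$ and $(P',Q')$ for each equation (c).

Given a solution of the extended system, the free coordinates can be chosen so that $X\cdot Y=1$ for all incidences. For equations (a) and (b) this is immediate. For an equation (c) we have
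$$P\cdot Q'=y+q',\qquad P'\cdot Q'=q'+p,\qquad P'\cdot Q=q+1+p,\qquad P\cdot Q=xq+z+1,\tag{2}$$
so we take $q'=1-y$, $p=y$, $q=-y$. Finally, we take $q_k=1-\hat z_k$.

iii) *The diagram.* Its vertices are the points and planes. For a point $X$ and a plane $Y$, put
$$S_X=\{0\}\cup\operatorname{supp}X,\quad T_X=\{0\},\qquad S_Y=\{0\},\quad T_Y=\{0\}\cup\operatorname{supp}Y.$$
There are three kinds of arrows:

- $X\to Y$ for each incidence;
- $\hat P\to\hat Q_k$ for each $k$;
- $Y\to X$ for every plane $Y$ and every point $X$, except for the pairs $Y=\hat Q_k$, $X=\hat P$.

We check the width. Each list $T_i$ contains at most three variables, and each variable lies in at most six of these lists. A greedy colouring therefore splits $I$ into $16$ classes in which no two lists share a variable. Splitting further according to $T_i\cap\{\alpha,\beta\}$ gives at most $64$ sunflowers. For the lists $S$, put $P$ in a class of its own. Every other list contains at most one variable, and each variable lies in at most six of them. This gives at most $25$ sunflowers.

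iv) *A solution implies feasibility.* Choose coordinates in $K$ as in step ii). Let $w$ have rows $e_0-X$ at points and $e_0$ at planes. Let $v$ have columns $e_0$ at points and $e_0+Y$ at planes. Then all diagonal entries of $wv$ equal $1$, and $(wv)_{X,Y}=1-X\cdot Y$ vanishes for all incidences.

Put $d_i=3$ for planes other than the $\hat Q_k$, $d_i=2$ for $\hat P$, $d_i=1$ for the $\hat Q_k$, and $d_i=0$ for all other points. Every arrow $i\to j$ which is not an incidence satisfies $d_i>d_j$. Multiply the $i$th row of $w$ by $t^{d_i}$ and the $i$th column of $v$ by $t^{-d_i}$. The resulting matrices show that the diagram is feasible.

v) *Feasibility implies a solution.* Let $w,v$ be as in Definition 2.1. For every vertex $i$ we have $(wv)_{i,i}=w_{i,0}v_{0,i}$, and this has absolute value $1$. Put $\theta_i=|w_{i,0}|$. Assign values in $\mathbb K$ to all coordinates of points and planes, constant ones included, by
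$$X_c=-w_{X,c}/w_{X,0},\qquad Y_c=v_{c,Y}/v_{0,Y}.$$
In particular, the free coordinates of $P$ give values to the variables. We have
$$|(wv)_{X,Y}|=\frac{\theta_X}{\theta_Y}\,|1-X\cdot Y|,\qquad |(wv)_{Y,X}|=\frac{\theta_Y}{\theta_X}.$$

Multiplying along the cycle $X\to Y\to X$ gives $|1-X\cdot Y|<1$ for every incidence. Call an incidence *principal* if it involves neither $\hat P$ nor any $\hat Q_k$. Let $\delta<1$ be the maximum of $|1-X\cdot Y|$ over principal incidences. Multiplying along the cycle $X\to Y\to\hat P\to\hat Q_k\to X$ gives
$$\delta\cdot|1-\hat P\cdot\hat Q_k|<1\qquad\text{for all }k.\tag{3}$$

The $c$th coordinate of $A^c$ is nonzero, since $|1-A_c\cdot A^c|<1$. Multiply the $c$th coordinates of all points by it, and divide those of all planes by it. No product $X\cdot Y$ changes, so we may assume $A^c=e_c$. Then all constant coordinates have absolute value $1$, and Lemma 3.2 applies.

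Suppose $|z_k|>1$. Lemma 3.2, applied to the equations (1), gives successively
$$|z'_{k,r}|=|z_{k,r}|,\qquad |z_{k,r+1}|=|z_{k,r}|^2 .$$
Hence $|\hat z_k|=|z_k|^{4^N}$. The incidence $(P,\hat Q_k)$ gives $|q_k|=|\hat z_k|$, and therefore $|1-\hat P\cdot\hat Q_k|=|z_k|^{4^N}$. Put $\mu=\max(1,|z_1|,\dots,|z_N|)$. By (3) if $\mu>1$, and trivially if $\mu=1$, we obtain
$$\delta\mu^{4^N}<1.\tag{4}$$

Let $F_i=0$ be the equations of the normal form in $z_1,\dots,z_N$. Lemma 3.2 gives $|F_i(z)|\le\delta\mu^2$. Assume that the $F_i$ have no common zero in $K^N$. We use J. Kollár's effective Nullstellensatz [9]: if polynomials $F_i$ of degree at most $3$ in $N\ge2$ variables have no common zero, then $1=\sum G_iF_i$ for some polynomials $G_i$ over $K$ with $\deg G_iF_i\le3^N$. Evaluating this identity at $z\in\mathbb K^N$ gives
$$1\le\mu^{3^N-1}\cdot\delta\mu^2\le\delta\mu^{4^N}.$$
This contradicts (4). So $\Sigma$ has a solution in $K$. $\square$

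**2.3.** We now prove Theorem 1.3. Necessity was noted in Subsection 1.2. Put $R=R(\lambda)$ and $R^\tau=R(f_\tau)$, and assume $R^\tau\le R$. We use induction on $n$; the cases $n\le1$ are trivial.

Write $y[M,M']$ for the submatrix of $y$ with rows $M$ and columns $M'$. Generic triangular row and column operations show that a generic $y\in\Omega_\lambda$ satisfies
$$\operatorname{rk}y\big[\{i\}\cup[r,n],\,[1,c]\big]=\min(R_{i,c},\,R_{r,c}+1)\qquad(c<i<r),\tag{5}$$
$$\operatorname{rk}y\big[[r,n],\,[1,c]\setminus\{k\}\big]=\min(R_{r,c},\,R_{r,k-1}+c-k)\qquad(k\le c<r).\tag{6}$$

i) Suppose $\tau(1)=1$. Scaling the first column of $y$ to zero gives a matrix $y'\in\overline\Omega_\lambda$. By (6) with $k=1$,
$$R(y')_{r,c}=\min(R_{r,c},c-1)\ge R^\tau_{r,c}.$$
The induction hypothesis on the indices $2,\dots,n$ finishes this case.

ii) Suppose $\tau(1)=i>1$. Then $R_{i,1}=1$, so $y_{i,1}\ne0$ for generic $y$. Acting by $1+\sum_{1<c<i}(y_{i,c}/y_{i,1})e_{1,c}$ clears row $i$, except for the entry $y_{i,1}$. Now act by the diagonal matrix with $s^{-1}$ in positions $1$ and $i$ and with $1$ elsewhere, and let $s\to0$. We find that $\overline\Omega_\lambda$ contains $y_{i,1}e_{i,1}+y'$. Here $y'$ is supported on the indices different from $1$ and $i$, and
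$$y'_{r,c}=y_{r,c}-y_{r,1}y_{i,c}/y_{i,1}\qquad(r>c,\ \ r,c\notin\{1,i\}).$$

By induction, it suffices to find $y$ such that, for all $r>c$ with $r,c\ne i$,
$$R(y')_{r,c}\ge R^\tau_{r,c}-1\ \text{ if }r<i,\qquad R(y')_{r,c}\ge R^\tau_{r,c}\ \text{ if }r>i .$$
Each inequality is an open condition on the irreducible variety $\{y\in\Omega_\lambda\mid y_{i,1}\ne0\}$. So we may check them one at a time.

Let $c<i$. The corner of $y'$ is a Schur complement, so
$$R(y')_{r,c}+1=\operatorname{rk}y\big[\{i\}\cup[r,n],[1,c]\big].$$
For $r<i$ the right side is $R_{r,c}$. For $r>i$ it is at least $R^\tau_{r,c}+1$ by (5), because the rook $(i,1)$ gives $R^\tau_{i,c}\ge R^\tau_{r,c}+1$.

Let $c>i$, and restrict all columns to the rows $r,\dots,n$. Let $W$ be the span of the first $i-1$ columns of $y$. Let $W'\subseteq W$ be the span of the first $i-1$ columns of $y'$. By the previous case, $\dim W'\ge R^\tau_{r,i-1}$ for generic $y$.

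An element $1+\sum_{k<i<l}\gamma_{k,l}e_{k,l}$ of $B$ preserves row $i$, $W$ and $W'$. It adds arbitrary vectors of $W$ to the columns $i+1,\dots,c$, which are the same in $y$ and $y'$. For generic $\gamma$ the new value of $R(y')_{r,c}$ is therefore
$$\min\Big(\operatorname{rk}y\big[[r,n],[1,c]\setminus\{i\}\big],\ \dim W'+c-i\Big).$$
By (6), this is at least $\min(R^\tau_{r,c},\,R^\tau_{r,i-1}+c-i)$. The last minimum equals $R^\tau_{r,c}$, because $f_\tau$ has no rook in column $i$. Theorem 1.3 is proved. $\square$

## 3. Proofs of technical lemmas

**3.1.** The first lemma bounds the number of blocks in Proposition 2.2.

**Lemma 3.1.** *Suppose $I$ is partitioned into at most $\chi$ sunflowers for the lists $T$. Let $\prec$ be the partial order on $I\sqcup C$ whose only strict relations are $c\prec j$ for $c\in T_j$. Then $\prec$ is the intersection of $2\chi+2$ linear orders, which can be found in polynomial time.*

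*Proof.* The first order lists all colours and then all vertices. The second does the same with each of the two parts reversed. In the intersection of these two orders, the only strict relations are those of a colour preceding a vertex.

For each sunflower $\{j_1,\dots,j_r\}$, with its set $Z$, take the order
$$Z,\quad T_{j_1}\setminus Z,\ j_1,\quad\dots,\quad T_{j_r}\setminus Z,\ j_r,\quad\text{the remaining colours},\quad\text{the remaining vertices}.$$
Take also the order obtained in the same way from the enumeration $j_r,\dots,j_1$. All these orders extend $\prec$. If $c\notin T_j$, then $j$ precedes $c$ in at least one of the two orders attached to the sunflower containing $j$. Hence the intersection is $\prec$. If there are fewer than $\chi$ sunflowers, we repeat an order. $\square$

**3.2.** We use the notation of step v) of Proposition 2.3, and put $\langle a\rangle=\max(1,|a|)$.

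**Lemma 3.2.** *Suppose that $A^c=e_c$ for all $c$, and that $|1-X\cdot Y|\le\delta<1$ for all principal incidences. Then the equations of types* (a), (b), (c) *of the extended system satisfy, respectively,*
$$|x-1|\le\delta,\qquad |x_1+\dots+x_p|\le\delta\max_i\langle x_i\rangle,\qquad |z-xy|\le\delta\langle x\rangle\langle y\rangle .$$

*Proof.* Let $u$ stand for any element with $|u-1|\le\delta$, not necessarily the same one at each occurrence. Such elements form a multiplicative group. The incidences $(X,A^c)$ show that all constant coordinates of points other than $\hat P$ are of this form. The incidences $(A_c,Y)$ then show the same for planes other than the $\hat Q_k$.

For type (a), the incidence with $P$ gives $|ux-1|\le\delta$. For type (b), it gives $|u+ux_1+\dots+ux_p-1|\le\delta$. The first two estimates follow.

For type (c), the four products in (2) become
$$uy+uq',\qquad uq'+up,\qquad uq+u+up,\qquad xq+uz+u,$$
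and each is within $\delta$ of $1$. The first three give, in turn, $|q'|,|p|,|q|\le\langle y\rangle$. Replacing every $u$ in them by $1$ therefore causes an error of at most $\delta\langle y\rangle$. Hence
$$|q+y|=\big|(y+q'-1)-(q'+p-1)+(q+p)\big|\le\delta\langle y\rangle .$$
The fourth product gives $|z|\le\langle x\rangle\langle y\rangle$, and then $|xq+z|\le\delta\langle x\rangle\langle y\rangle$. Since $z-xy=(xq+z)-x(q+y)$, the last estimate follows. $\square$

## 4. Concluding remarks

**4.1.** We did not try to optimize the exponent in Theorem 1.1. For NP-hardness alone, a much simpler diagram suffices.

**Proposition 4.1.** *Corollary 1.2* i) *remains true for rook placements with $f_D^{24}=f_{D'}^{24}=0$.*

*Proof.* Satisfiability is NP-complete for formulas with at most three literals in each clause and at most three occurrences of each variable [16]. After the usual simplifications, each literal occurs at most twice, and the variables within a clause are distinct.

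Take the literals as colours, and the variables and clauses as vertices. Let $S_i=T_i$ be $\{x,\bar x\}$ for a variable $x$, and the set of its literals for a clause. Join a variable to each clause containing it by arrows in both directions. The variables form one sunflower. Each clause shares a literal with at most three others, so the clauses split into four sunflowers. Thus the width is $5$.

Given a satisfying assignment, choose the false literal for each variable and a true literal for each clause. Use the corresponding basis vectors as the rows of $w$ and the columns of $v$. This shows that the diagram is feasible.

Conversely, suppose the diagram is feasible. For each vertex $i$ choose a colour $c$ with $|w_{i,c}v_{c,i}|\ge1$. Adjacent vertices $i,j$ have exactly one common colour. They cannot both choose it, since $|(wv)_{i,j}(wv)_{j,i}|<1$. Declaring false the literals chosen by the variables therefore satisfies every clause. It remains to apply Proposition 2.2. $\square$

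By Theorem 1.3, the problem is solvable in polynomial time for the exponent $2$. We do not know whether it is already NP-hard for the exponent $3$.

**4.2.** Now let $K=\mathbb C$. Our results do not give equations for the closure $\overline\Omega_\sigma$ of an orbit associated with an involution. Such equations were proposed in [7, Conjecture 4.4]. They are the conditions $R(\lambda)\le R(f_\sigma)$, together with $(\lambda^2)_{i,j}=0$ for every box $(i,j)$ which lies to the South-West of a South-West-most rook and is distinct from it.

This conjecture fails for $\sigma=(6,1)(4,2)(5,3)\in S_6$. The only South-West-most rook is $(6,1)$, so there are no equations of the second kind. The only nontrivial rank condition is
$$\lambda_{5,1}\lambda_{6,2}-\lambda_{5,2}\lambda_{6,1}=0.$$
Hence the proposed variety has dimension $14$. On the other hand, $\dim\Omega_\sigma=l(\sigma)=13$ by [7, Proposition 4.1].

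**4.3.** Another approach suggested in [7] uses the tangent cones $C_w\subseteq\mathfrak n^*$ to Schubert varieties $X_w$ at the base point. D. Fuchs, A. Kirillov, S. Morier-Genoud and V. Ovsienko call $(i,j)$ a *pillar* of $w$ if
$$w(i)\le j<w(i+1)\qquad\text{and}\qquad w^{-1}(j)\le i<w^{-1}(j+1).$$
Their main conjecture [6, Section 2.5] asserts, in particular, that permutations with equal tangent cones have the same number of pillars. It also fails in $S_6$.

The permutation $w=456312$ has three pillars, $(1,4)$, $(2,5)$ and $(5,1)$. The permutation $w'=546132$ has two, $(2,5)$ and $(4,1)$. Both have length $11$. Use the lower unitriangular matrices $g=1+x$ as a chart around the base point. Then
$$g_{5,1}=g_{6,1}=g_{6,2}=(g^{-1})_{6,1}=0\ \text{ on }X_w,\qquad g_{6,1}=g_{6,2}=(g^{-1})_{5,1}=(g^{-1})_{6,1}=0\ \text{ on }X_{w'}.$$
The lowest term of $g_{6,1}+(g^{-1})_{6,1}$ is $\sum_kx_{6,k}x_{k,1}$. So both tangent cones lie in the variety
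$$x_{5,1}=x_{6,1}=x_{6,2}=0,\qquad x_{6,3}x_{3,1}+x_{6,4}x_{4,1}=0 .$$
This variety is irreducible of dimension $11$. Hence both cones are equal to it, and $C_w=C_{w'}$.
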